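\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbS}{\mathbb S}\newcommand{\bbB}{\mathbb B}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}\newcommand{\bn}{\mathbf n}
\newcommand{\bh}{\mathbf h}\newcommand{\be}{\mathbf e}\newcommand{\bj}{\mathbf j}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
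\newcommand{\cT}{\mathcal T}\newcommand{\sM}{\mathscr M}\newcommand{\sv}{\mathsf s}
\DeclareMathOperator{\dist}{dist}

\title{Separability of the Green's function of the radiative transfer equation, uniformly in the mean free path and the anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximate separability of the Green's function of the stationary radiative transfer equation (RTE) in a convex domain of $\bbR^d$. The coefficients are of Gevrey order $s\ge1$, and the phase function belongs to a class containing all Henyey--Greenstein functions with $0\le g<1$. We prove that interior off-diagonal blocks of the angularly averaged Green's function can be approximated to accuracy $\eps$ with $\cO(|\log\eps|^{sd})$ separable terms. The constant does not depend on the mean free path, the strength of the absorption or the anisotropy, and the exponent $sd$ is optimal. The solution operator therefore remains compressible in the forward-peaked limit, although the kernels of the integral formulation of the RTE do not.
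\end{abstract}

\section{Introduction}
\label{SEC:INTRO}

The radiative transfer equation (RTE) governs particles that travel along straight lines between collisions with a background medium. It is the basic model of neutron transport, atmospheric radiation and optical tomography~\cite{Arridge,Chandrasekhar,DaLi}. We consider its stationary form in a bounded convex open set $\Omega\subset\bbR^d$, $d\ge2$:
\begin{equation}\label{EQ:RTE}
\begin{aligned}
\cT u:=\bv\cdot\nabla u+\sigma_a(\bx)u+\sigma_s(\bx)(u-\cP u)&=q &\quad&\text{in }\Omega\times\bbS^{d-1},\\
u&=0&&\text{on }\Gamma_-.
\end{aligned}
\end{equation}
Here $\Gamma_-$ is the inflow boundary, $\sigma_a$ and $\sigma_s$ are the absorption and scattering coefficients, and $\cP u(\bx,\bv)=\int p(\bv\cdot\bv')u(\bx,\bv')\,d\bv'$. The measure $d\bv'$ has total mass one, and so does $p(\bv\cdot\bv')\,d\bv'$. The phase function most used in practice is that of Henyey and Greenstein,
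\begin{equation}\label{EQ:HG}
p_{HG}(t)=\frac{1-g^2}{(1+g^2-2gt)^{d/2}} .
\end{equation}

The character of~\eqref{EQ:RTE} changes with the parameters. For small $\sigma_s$ it is close to free transport. When $\sigma_s(1-g)$ is large and the absorption is weak, it is close to a diffusion equation~\cite{BaSaSe}. When $g\to1$ with $\sigma_s(1-g)$ fixed, it tends to a fractional Fokker--Planck equation~\cite{AlSu}.

The unknown $u$ depends on $2d-1$ variables, whereas applications mostly ask for a few of its angular moments. This has led to fast solvers built on integral equations for the moments~\cite{ReZhaZh,FaAnYi}. Ren, Zhao and Zhong~\cite{ReZhZh} asked when the kernels of these equations have low-rank approximations. They showed that the kernel of angular degree $n$ needs at least $n^{2-\delta}$ separable terms when $d=2$, and that the zonal kernel generically needs $n^{3-\delta}$ terms when $d=3$. Resolving~\eqref{EQ:HG} takes degrees of order $1/(1-g)$, so the integral formulation becomes expensive as $g\to1$.

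Those kernels describe one free flight between two collisions. Whether the transport problem itself can be compressed is decided by its Green's function, which accounts for all orders of scattering and for the boundary. For coercive elliptic equations the Green's function has polylogarithmic separation rank, by a theorem of Bebendorf and Hackbusch~\cite{BeHa}. For the Helmholtz equation, Engquist and Zhao~\cite{EnZh} showed that the rank grows like a power of the frequency. The results of~\cite{ReZhZh} leave open which of these two behaviors the anisotropic RTE follows.

Several partial answers are available. In a fixed medium, interior smoothness of the moments belongs to the theory of weakly singular integral equations~\cite{Vainikko,HeJuVa}; see also~\cite{Chung} for an analyticity result. Low rank of transport solution maps near the diffusion limit is exploited numerically in~\cite{ChLiLuWr}, and the operator $\cP$ is compressed in~\cite{DoPaSc}. Compression estimates near the diffusion limit are proved in~\cite{DeFeRuVe} for the study of inverse problems. The closest work is that of Bal~\cite{Bal}, who allows rough media and general collision operators. His bounds on approximation numbers are uniform in the diffusive scaling and decay at a stretched exponential rate down to a floor, the amplitude of the radiation that crosses the medium unmixed. For angular diffusions there is no floor, but the rate degenerates as the diffusion coefficient tends to zero. He also treats angularly averaged data at each fixed optical thickness. We know of no earlier estimate that holds at every tolerance and is uniform across the three regimes above.

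In this work we prove such an estimate and show that it is sharp. Let $G(\bx,\by)$ be the angular average at $\bx$ of the solution with an isotropic point source at $\by$. Let $N^\eps$ be the number of separable terms needed to approximate $G$ on two separated sets, at least one of them interior, with an error of $\eps$ times the norm of the solution operator. For a class $\sM$ of media of Gevrey order $s\ge1$ we show that
\begin{equation}\label{EQ:MAIN}
c\,|\log\eps|^{sd}\;\le\;\sup_{\sM}N^\eps\;\le\;C\,|\log\eps|^{sd}\qquad\text{as }\eps\to0 .
\end{equation}
The class $\sM$ places no restriction on the sizes of $\sigma_a$ and $\sigma_s$, and it contains~\eqref{EQ:HG} for all $0\le g<1$. For moments of degree $n$ the upper bound is $C(n+|\log\eps|^s)^d$. Thus the rank depends on the moments that are excited and observed, and not on how many moments the scattering couples. For coefficients analytic near $\overline\Omega$ and $d=2$ we get $|\log\eps|^{2+\delta}$ terms for the whole Green's function, to be compared with $|\log\eps|^6$ in~\cite{ReZhZh} for a single flight. The approximations are polynomial in the interior variable, so one basis serves all media. We also show by examples that the uniform bound fails for arbitrary phase functions, and that it can fail when both sets reach the boundary.

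The proof does not expand in collisions or in spherical harmonics. It uses the fact that affine maps send lines to lines, so they turn~\eqref{EQ:RTE} into an equation of the same type with perturbed coefficients. In a suitable norm this perturbation is small for all parameter values at once. An affine map can move $\by$ while fixing a point $\bx$ and a line through $\bx$ that misses $\by$. Regular dependence on the coefficients therefore becomes regularity of the whole-space Green's function in $\by$, and a maximum principle then accounts for the boundary. Deducing the regularity of a kernel from that of its orbit under a group is the idea behind the theorems of Beals and Cordes~\cite{Beals,Cordes}. Related devices are Angenent's parameter trick~\cite{Angenent} and the vector field method for velocity averages~\cite{Smulevici}.

Section~\ref{SEC:FORM} introduces the media and their Green's functions. Section~\ref{SEC:SEP} proves the lower bounds and then the upper bounds, and Section~\ref{SEC:CON} contains some concluding remarks.

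\section{Green's function formulation}
\label{SEC:FORM}

\subsection{The class of media}

Fix $s\ge1$ and $B\ge1$. A medium belongs to $\sM=\sM(s,B)$ if
\[
\sigma_a=\mu\,a(\bx),\qquad \sigma_s=\sigma\,b(\bx),
\]
where $\mu,\sigma\ge0$ are \emph{arbitrary} numbers and the following conditions hold.
\begin{itemize}
\item[(A1)] Each of the functions $f=a,b$ is smooth on $\bbR^d$, and for all multi-indices $\alpha$,
\[
f\ge 1/B,\qquad |\partial^\alpha f(\bx)|\le B^{1+|\alpha|}\,|\alpha|!^{\,s}\,(1+|\bx|)^{-|\alpha|}.
\]
\item[(A2)] The phase function is positive and smooth on $[-1,1)$, and for all $j\ge1$,
\[
|p^{(j)}(t)|\le B^j\,j!^{\,s}\,(1-t)^{-j}\,p(t).
\]
\end{itemize}
Unless we say otherwise, $C,c,\nu$ are positive constants that depend only on $d,s,B,\Omega$ and may change from line to line.

\begin{remark}\label{REM:CLASS}
For $s>1$, condition (A1) is local: a positive function of Gevrey order $s$ near $\overline\Omega$ can be extended so as to be constant outside a compact set. In particular, positive functions analytic near $\overline\Omega$ are admissible for every $s>1$. For $s=1$ the condition is global. It holds, for instance, for a positive constant plus a finite sum of positive Gaussians.
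\end{remark}

\begin{remark}
Condition (A2) does not restrict the height or the width of the forward peak. If $p(t)$ is proportional to $(\eta+1-t)^{-\beta}$ with $\eta>0$ and $\beta\ge1$, then
\[
(1-t)^j|p^{(j)}(t)|\le\beta(\beta+1)\cdots(\beta+j-1)\,p(t)\le\beta^jj!\,p(t)
\]
for every $\eta$. This covers~\eqref{EQ:HG} for all $0<g<1$, with $B=d/2$, as well as screened Rutherford scattering. Any fixed positive analytic function on $[-1,1]$, such as the isotropic or the Rayleigh phase function, satisfies (A2) for some $B$. Convex combinations preserve (A2).
\end{remark}

\subsection{Angular moments}

For bounded $\sigma_a,\sigma_s\ge0$ and any phase function $p\ge0$, problem~\eqref{EQ:RTE} has a bounded, positivity preserving solution operator $\cR_\Omega:q\mapsto u$ on $L^2(\Omega\times\bbS^{d-1})$; see~\cite{EgSc}. We set $\Lambda=\|\cR_\Omega\|$. For real angular weights $\phi,\psi$ we define
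\[
\cG_{\phi\psi}f(\bx)=\int\phi(\bv)\,\cR_\Omega(f\psi)(\bx,\bv)\,d\bv,\qquad f\in L^2(\Omega),
\]
and denote the kernel of this operator by $G_{\phi\psi}(\bx,\by)$. We write $\cG$ and $G$ when $\phi=\psi=1$. If $p$ is a polynomial and $\phi,\psi$ run through the spherical harmonics, the $\cG_{\phi\psi}$ are the entries, in a real basis, of the solution matrix $(\mathcal I-\mathcal L\mathcal D)^{-1}\mathcal L$ of~\cite{ReZhZh}.

We regard weights as smooth functions on the closed unit ball and put
\[
[\phi]_k=\max_{|\beta|\le k}\ |\beta|!^{-s}\sup_{|\bv|\le1}|\partial^\beta\phi(\bv)|,\qquad[\phi]=\sup_k\,[\phi]_k .
\]
A homogeneous polynomial of degree $n$ satisfies $\|\nabla\phi\|_\infty\le n\|\phi\|_\infty$ on the ball~\cite{Kellogg}. Moreover,
\begin{equation}\label{EQ:EXP}
\lambda^j\le e^{s\lambda^{1/s}}j!^{\,s}\qquad(\lambda\ge0,\ j\ge0).
\end{equation}
An $L^2$-normalized spherical harmonic of degree at most $n$ is bounded by $C(1+n)^{d/2}$. It therefore satisfies
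\begin{equation}\label{EQ:HARM}
[\phi]\le \exp\big(C(1+n)^{1/s}\big).
\end{equation}

\subsection{Elementary properties}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and inner products, $\langle u\rangle=\int u\,d\bv$, $u^\perp=u-\langle u\rangle$ and $u'=u(\bx,\bv')$. The scattering energy and the size of the reduced scattering coefficient are
\[
\cE(u)=\frac\sigma2\iiint p(\bv\cdot\bv')\,|u-u'|^2\,d\bv\,d\bv'\,d\bx,\qquad
\tau=\frac\sigma2\int p(\bv\cdot\bv')\,|\bv-\bv'|^2\,d\bv' .
\]
Linear functions of $\bv$ are eigenfunctions of $\sigma(I-\cP)$ with eigenvalue $\tau$. For~\eqref{EQ:HG} we have $\tau=\sigma(1-g)$.

\begin{lemma}\label{LEM:GAP}
Under (A2), $\cE(u)\ge c\,\tau\|u^\perp\|^2$.
\end{lemma}
\begin{proof}
It suffices to consider a function $f(\bv)$. Let $D(\theta)$ be the mean of $|f(\bv)-f(\bv\cos\theta+\bw\sin\theta)|^2$ over orthonormal pairs $(\bv,\bw)$. This function is even and $2\pi$-periodic, and $D(m\theta)\le m^2D(\theta)$ for integers $m$ by the triangle inequality. Hence the mean of $D$ over $I_k=[2^{-k-1}\pi,2^{-k}\pi]$ is at least $4^{-k-1}$ times its mean over $[0,\pi]$. The latter is at least $c\|f^\perp\|^2$.

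Let $m_k=\int_{I_k}p(\cos\theta)\sin^{d-2}\theta\,d\theta$. By (A2) with $j=1$, the integrand is comparable to a constant on each $I_k$ with $k\ge1$, and $m_0\le Cm_1$. Therefore $\cE(f)\ge c\sigma\|f^\perp\|^2\sum_{k\ge0}4^{-k}m_k$, while $\tau\le C\sigma\sum_{k\ge0}4^{-k}m_k$.
\end{proof}

The next lemma shows that an error relative to $\Lambda$ is also an error relative to $\|\cG\|$.

\begin{lemma}\label{LEM:NORM}
Under (A1), for any phase function,
\[
c\min\{\mu^{-1},1+\tau\}\le\|\cG\|\le\Lambda\le C\min\{\mu^{-1},1+\tau\}.
\]
\end{lemma}
\begin{proof}
Multiplying~\eqref{EQ:RTE} by $u$ gives $\mu\|u\|^2+\cE(u)\le B(q,u)$, so $\Lambda\le B/\mu$. Next multiply by $wu$, where $w=1+\sup_\Omega|\cdot|-\bx\cdot\bv\ge1$. Since $\bv\cdot\nabla w=-1$, the transport term is at least $\frac12\|u\|^2$. Since $(u-u')(wu-w'u')\ge(w-w')u'(u-u')$, the scattering term is at least $-C(\tau\cE(u))^{1/2}\|u\|$. Thus $\|u\|\le C\|q\|+C(\tau\|q\|\|u\|)^{1/2}$, and $\Lambda\le C(1+\tau)$.

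For the lower bound fix $0\le f\in C_c^\infty(\Omega)$ with $\|f\|=1$. Let $u=\cR_\Omega f\ge0$ and $\bj=\langle\bv u\rangle$. Testing the equation with $f$ gives $1=(\sigma_a\cG f,f)-(\bj,\nabla f)$, so either $\mu\|\cG\|\ge c$ or $\|\bj\|\ge c$. In the second case the inequalities $|\bj|\le\cG f$ and $\tau\|\bj\|^2\le\cE(u)\le B(f,\cG f)$ give $\|\cG\|\ge c(1+\tau)$.
\end{proof}

Finally we recall the rules of Gevrey calculus. We say that a smooth map $\Phi$ with values in a Banach space \emph{has size $A$} if $\|\partial^\gamma\Phi\|\le A\,C^{1+|\gamma|}|\gamma|!^{\,s}$ for all $\gamma$. Sizes multiply under products. If $\Phi$ has size $A$ and $\Psi$ has size $1$, then $\Phi\circ\Psi$ has size $A$. If $\Psi$ is operator valued, has size $1$ and satisfies $\|\Psi\|\le\frac12$, then $(I+\Psi)^{-1}$ has size $1$. For $s=1$ these are the usual majorant estimates. The case $s>1$ follows from the formulas of Leibniz and Fa\`a di Bruno, because $l!\,k_1!\cdots k_l!\le(k_1+\dots+k_l)!$ for positive integers $k_i$. The rules hold at each point and order by order: a bound of order $k$ uses only derivatives of order at most $k$.

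\section{Separability of the Green's function}
\label{SEC:SEP}

For disjoint sets $X,Y\subset\Omega$ and $\eps>0$, let $N^\eps$ be the least number of terms with which one can achieve
\begin{equation}\label{EQ:SEP}
\Big\|G_{\phi\psi}(\bx,\by)-\sum_{l=1}^{N^\eps}f_l(\bx)g_l(\by)\Big\|_{L^2(X\times Y)}\le\eps\Lambda .
\end{equation}
In~\cite{ReZhZh} the tolerance is measured against the norm of the block. For a fixed kernel this changes $\eps$ by a constant factor. We use $\Lambda$ because the blocks are exponentially small in a strongly absorbing medium, and because~\eqref{EQ:SEP} is what an approximation of the whole operator requires. We denote singular values by $\sv_1\ge\sv_2\ge\cdots$. If the block has $\sv_n>\eps\Lambda$, then $N^\eps\ge n$.

\subsection{Lower bounds on the separability}
\label{SEC:LOWER}

In this subsection $\phi=\psi=1$, and constants may also depend on $X$ and $Y$.

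\subsubsection{The effect of the coefficients}

\begin{theorem}\label{THM:LOWER}
Let $X,Y\subset\Omega$ be nonempty open sets at positive distance. Let $s\ge1$ and $B\ge B_0(d,s,\Omega)$. For every sufficiently small $\eps$ there is a medium in $\sM(s,B)$ with $N^\eps\ge c|\log\eps|^{sd}$.
\end{theorem}
\begin{proof}
Choose $\bx_0\in X$, $\by_0\in Y$, and Cartesian coordinates $\bz=(z_1,\bz')$ in which $\bx_0=(l,\bw)$ and $\by_0=(-l,\bw)$ with $l>0$ and $|\bw|=1$. Let $f(\bz)=(1+|\bz|^2)^{-1}$. For large $\lambda$ consider the medium
\[
\sigma_s=0,\qquad\sigma_a=1+\delta\cos(\lambda f),\qquad\delta=\tfrac12e^{-s\lambda^{1/s}} .
\]
The function $\bh\mapsto f(\bz+(1+|\bz|)\bh)$ is analytic near $\bh=0$, uniformly in $\bz$. By~\eqref{EQ:EXP} and the composition rule, (A1) holds with a constant $B_0$ independent of $\lambda$. Also $\Lambda\le2$. The Green's function is $G_\delta=G_0e^{-\delta I}$, where
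\[
G_0(\bx,\by)=\frac{e^{-|\bx-\by|}}{|\bbS^{d-1}|\,|\bx-\by|^{d-1}},\qquad I(\bx,\by)=\int_{[\bx,\by]}\cos(\lambda f).
\]
Note that $G_0$ is the Green's function of another medium in $\sM$.

For $(\bx,\by)$ near $(\bx_0,\by_0)$, the restriction of $f$ to $[\bx,\by]$ has exactly one critical point, an interior nondegenerate maximum. The critical value is $\Phi=(1+D)^{-1}$, where $D$ is the squared distance from the origin to the line:
\[
D=|\mathbf c|^2-\frac{(\mathbf c\cdot\mathbf m)^2}{1+|\mathbf m|^2},\qquad
\mathbf c=\frac{x_1\by'-y_1\bx'}{x_1-y_1},\qquad \mathbf m=\frac{\bx'-\by'}{x_1-y_1}.
\]
At $(\bx_0,\by_0)$ we have $\mathbf c=\bw$ and $\mathbf m=0$. Differentiation gives $\nabla_\bx\Phi=\nabla_\by\Phi=-\frac14(0,\bw)$ and
\[
\partial_\bx\partial_\by\Phi=-\frac14\begin{pmatrix}0&\bw^T/(2l)\\ -\bw/(2l)&\frac12I_{d-1}+\beta\,\bw\bw^T\end{pmatrix}
\]
for some real $\beta$. This matrix is invertible for every $\beta$.

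Let $\zeta(\bx,\by)=\zeta_1(\bx)\zeta_2(\by)$ be a smooth cutoff with $0\le\zeta\le1$, supported in a small neighborhood of $(\bx_0,\by_0)$. By stationary phase,
\[
\zeta\,(G_0-G_\delta)=\delta\lambda^{-1/2}\big(k_\lambda+\cO(\lambda^{-1/2})\big),\qquad k_\lambda=A\cos(\lambda\Phi-\pi/4),
\]
uniformly in $(\bx,\by)$, with a fixed nonzero $A\in C_c^\infty(X\times Y)$. Since $\nabla\Phi\ne0$, we have $\|k_\lambda\|_{L^2}\ge c$. H\"ormander's estimate~\cite[Ch.~IX, \S1.1]{Stein} states that a kernel $Ae^{\pm i\lambda\Phi}$, with $\det\partial_\bx\partial_\by\Phi\neq0$ on the support of $A$, defines an operator of norm $\cO(\lambda^{-d/2})$ on $L^2$. So the squared $L^2$ distance from $k_\lambda$ to the kernels of rank $m$ is at least $c^2-Cm\lambda^{-d}$.

It follows that $G_0-G_\delta$ is at distance at least $c\delta\lambda^{-1/2}$ from all kernels of rank at most $c\lambda^d$. After halving the constants, the same is true of $G_0$ or of $G_\delta$. Now take $\lambda=(|\log\eps|/2s)^s$. Then $\delta=\frac12\eps^{1/2}$, and $c\delta\lambda^{-1/2}>2\eps$ for small $\eps$.
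\end{proof}

\subsubsection{The effect of the boundary}

Our upper bound requires regularity of $p$ away from the forward direction, and it requires one of the two sets to be interior. Neither assumption can be dropped, even for homogeneous media.

\begin{theorem}\label{THM:BOUNDARY}
Let $\Omega=\{z_1^2+z_2^2<1,\ 0<z_3<5\}\subset\bbR^3$, let $\sigma_a=0$, and let $\sigma_s$ range over the constants in $(0,1]$. In each of the following cases, $\sup N^\eps\ge c\,\eps^{-1/20}$ for all small $\eps$.
\begin{enumerate}
\item[(a)] $X,Y$ are two suitable disjoint closed balls inside $\Omega$, and $p$ ranges over the positive polynomial phase functions.
\item[(b)] $X=\Omega\cap\{1<z_3<2\}$, $Y=\Omega\cap\{3<z_3<4\}$, and $p$ ranges over~\eqref{EQ:HG} with $0\le g<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\theta$ be the angle between $\bz-\by$ and $\bx-\bz$. Let $\theta_1,\theta_2$ be the angles of the triangle $\bx\by\bz$ at $\bx$ and $\by$, and let $\varphi$ be the azimuth of $\bz$ about the line through $\bx$ and $\by$. Then $\theta=\theta_1+\theta_2$ and $d\bz=|\bx-\bz|^2|\bz-\by|^2|\bx-\by|^{-1}d\theta_1d\theta_2d\varphi$. Hence
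\begin{equation}\label{EQ:BIPOLAR}
\int_{\{\theta\ge\theta_0\}}\frac{p(\cos\theta)\,d\bz}{|\bx-\bz|^2|\bz-\by|^2}=\frac{2\pi}{|\bx-\by|}\int_{\theta_0}^\pi\theta\,p(\cos\theta)\,d\theta .
\end{equation}
If $\cR_0$ is the solution operator in vacuum, then $\cR_\Omega=\cR_0-\sigma_s\cR_0^2+\sigma_s\cR_0\cP\cR_0+\cO(\sigma_s^2)$ in operator norm, uniformly in $p$. Using~\eqref{EQ:BIPOLAR} with $\theta_0=0$, we can write the block of $\cG$ on $X\times Y$ as
\[
\cS-\frac{\sigma_s}{16\pi^2}\cH+\cO(\sigma_s^2),\qquad\text{where $\cH$ has kernel}\quad
H(\bx,\by)=\int_{\bbR^3\setminus\Omega}\frac{p(\cos\theta)\,d\bz}{|\bx-\bz|^2|\bz-\by|^2}.
\]
The kernel of $\cS$ is a linear combination of $|\bx-\by|^{-2}$ and $|\bx-\by|^{-1}$. Its coefficients are bounded for the phase functions used below, so $\sv_n(\cS)$ decays faster than any power of $n$. Suppose that for each large $n$ one of these phase functions gives
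\begin{equation}\label{EQ:GOAL}
\sv_{2n}(\cH)\ge cn^{-10}.
\end{equation}
Take $\sigma_s=c'n^{-10}$ with $c'$ small. The inequality $\sv_{2n}(\mathcal A+\mathcal A')\le\sv_n(\mathcal A)+\sv_n(\mathcal A')$ then shows that the block of $\cG$ has $\sv_n\ge c''n^{-20}$. Since $\Lambda\le C$, the theorem follows.

(a) First take $p(t)=2$ for $t>0$ and $p(t)=0$ otherwise. The set $\{\theta<\pi/2\}$ is the ball with diameter $[\bx,\by]$. Let $X,Y$ be small balls about $\bx_0=(\frac14,0,\frac14)$ and $\by_0=(-\frac14,0,\frac14)$. The part of $\{\theta<\pi/2\}$ outside $\Omega$ is a cap of height $\frac12\max\{D,0\}$, where $D=|\bx-\by|-x_3-y_3$. Thus $H$ is comparable to $\max\{D,0\}^2$.

Let $h=c/n$. For $1\le i,j\le4n$, let $X_i$ and $Y_j$ be the balls of radius $h/16$ about $\bx_0+ih\be_1$ and $\by_0+(j-\frac12)h\be_1$. On $X_i\times Y_j$ we have $|D-(i-j+\frac12)h|\le h/4$. So the matrix of $\cH$ between the normalized indicator functions of these balls is triangular, with diagonal entries at least $cn^{-5}$. Its norm is at most $C$. Its determinant gives $(cn^{-5})^{4n}\le C^{2n}\sv_{2n}(\cH)^{2n}$, which is~\eqref{EQ:GOAL}. Finally, $\cG$ depends continuously in operator norm on $p\in L^1$. The resulting bound on $\sv_n$ therefore persists when $p$ is replaced by a close enough positive polynomial.

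(b) Let $A\ge4$ be a large constant, $h=(2nA)^{-2}$ and $g=1-h$. Then $p(\cos\theta)$ is comparable to $h(h+\theta)^{-3}$. For $1\le i\le2n$, let $\omega_i$ be the set of points of the unit disc that lie within $h$ of the circle and have polar angle within $h^{1/2}$ of $iAh^{1/2}$. Put $X_i=\omega_i\times(1,2)$ and $Y_i=\omega_i\times(3,4)$.

Let $(\bx,\by)\in X_i\times Y_i$, and let $\bn$ be the horizontal unit vector with polar angle $iAh^{1/2}$. Then $\bz\cdot\bn\ge1-2h$ on $[\bx,\by]$. Translate the middle third of this segment by $4h\bn$ and take the tube of radius $h$ around it. The tube lies outside $\Omega$, has volume at least $ch^2$, and on it $\theta\le Ch$. Hence $H\ge c$ on $X_i\times Y_i$.

Now let $(\bx,\by)\in X_i\times Y_j$ with $i\ne j$. The horizontal distance between the two points is $\varrho\ge cA|i-j|h^{1/2}$. The point $(1-t)\bx+t\by$ is at distance at least $\frac12t(1-t)\varrho^2$ from $\partial\Omega$. If $\bz\notin\Omega$ and $\theta<\pi/2$, then $\bz$ projects orthogonally onto such a point with $0<t<1$, so $\max\{\theta_1,\theta_2\}\ge c\varrho^2$. Thus $\theta\ge c\varrho^2$ for all $\bz\notin\Omega$, and~\eqref{EQ:BIPOLAR} gives
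\[
H\le Ch\varrho^{-2}\le CA^{-2}|i-j|^{-2}\qquad\text{on }X_i\times Y_j .
\]
The constants in the two bounds on $H$ do not depend on $A$. For large $A$, the matrix of $\cH$ between the normalized indicator functions is therefore diagonally dominant in rows and columns, and $\sv_{2n}(\cH)\ge c|\omega_1|\ge c'n^{-3}$.
\end{proof}

\subsection{Upper bounds on the separability}
\label{SEC:UPPER}

From now on the medium belongs to $\sM$. After a change of the unit of length, we may assume that $\Omega$ lies in the unit ball $\bbB(0,1)$.

\subsubsection{The whole-space case}

Assume that $\mu>0$. On $L^2(\bbR^d\times\bbS^{d-1})$ write $\cT=\bv\cdot\nabla+\cC$. The first term is skew-adjoint and the second is bounded and coercive, so $\cR=\cT^{-1}$ exists. Let
\[
\kappa=\mu+\tau,\qquad\omega(\xi)=\min\{|\xi|,\kappa\},
\]
and let $\omega$ act as a Fourier multiplier in $\bx$. We introduce the norms
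\[
\|u\|_0^2=\mu\|u\|^2+\cE(u),\qquad\|u\|_V^2=\|u\|_0^2+\kappa^{-1}\|\omega u\|^2,\qquad
\|q\|_{V^*}=\sup_{w\ne0}\frac{(q,w)}{\|w\|_V}.
\]
As sets, $V$ and $V^*$ coincide with $L^2$; the norms serve to make the estimates uniform. By definition and by Lemma~\ref{LEM:GAP},
\begin{equation}\label{EQ:NORMS}
\|u\|\le\mu^{-1/2}\|u\|_V,\qquad\|q\|_{V^*}\le\mu^{-1/2}\|q\|,\qquad\kappa\|u^\perp\|^2\le C\|u\|_0^2 .
\end{equation}
The test function in the next proof is of a kind familiar from hypocoercivity~\cite{DoMoSc}.

\begin{lemma}\label{LEM:APRIORI}
We have $\|\cR q\|_V\le C\|q\|_{V^*}$.
\end{lemma}
\begin{proof}
Let $u=\cR q$, $\rho=\langle u\rangle$ and $S=\kappa^{-1/2}\|\omega\rho\|$. Testing the equation with $u$ gives $\|u\|_0^2\le B\|q\|_{V^*}\|u\|_V$. Define $w$ by
\[
\widehat w(\xi,\bv)=i\kappa^{-1}(\bv\cdot\xi)\,\omega^2|\xi|^{-2}\,\widehat\rho(\xi).
\]
Then $\|w\|\le\kappa^{-1/2}S$ and $\|\bv\cdot\nabla w\|\le\kappa^{1/2}S$. As $w$ is linear in $\bv$, we have $\cE(w)=\tau\|w\|^2$, and so $\|w\|_V^2\le2\kappa\|w\|^2\le2S^2$. Since $\langle(\bv\cdot\xi)^2\rangle=|\xi|^2/d$,
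\[
\frac{S^2}d=-(\rho,\bv\cdot\nabla w)=(q,w)-(\cC u,w)+(u^\perp,\bv\cdot\nabla w)\le C\big(\|q\|_{V^*}+\|u\|_0\big)S .
\]
Consequently
\[
\|u\|_V^2\le\|u\|_0^2+S^2+\kappa\|u^\perp\|^2\le C\|q\|_{V^*}^2+C\|q\|_{V^*}\|u\|_V,
\]
which proves the lemma.
\end{proof}

An affine map $L\bx=F\bx+\mathbf t$ close to the identity acts on directions by $\bv\mapsto\bv_F=F\bv/|F\bv|$, with Jacobian $J_F(\bv)=|F\bv|^{-d}\det F$. Put $U_Lu(\bx,\bv)=u(L\bx,\bv_F)$. We use the entries of $F$ and $\mathbf t$ as coordinates for $L$. The following lemma is the main step of the proof.

\begin{lemma}\label{LEM:ORBIT}
On a neighborhood of the identity that depends only on $d,s,B$, the map $L\mapsto\cR_L=U_L\cR U_L^{-1}$, with values in the bounded operators on $L^2$, is smooth and has size $1/\mu$.
\end{lemma}
\begin{proof}
A change of variables gives $J_FU_L\cT U_L^{-1}=m_F\,\bv\cdot\nabla+\cC_L$, where $m_F(\bv)=J_F(\bv)/|F\bv|$ and
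\begin{gather*}
(\cC_Lu,w)=\mu\iint a(L\bx)J_F\,uw+\frac\sigma2\iiint b(L\bx)\,\Theta_F\;p(\bv\cdot\bv')\,(u-u')(w-w'),\\
\Theta_F(\bv,\bv')=J_F(\bv)J_F(\bv')\,\frac{p(\bv_F\cdot\bv'_F)}{p(\bv\cdot\bv')} .
\end{gather*}

\emph{Step 1: the collision term.} By (A1), the maps $L\mapsto a(L\bx)$ and $L\mapsto b(L\bx)$ have size $1$, uniformly in $\bx\in\bbR^d$. For $\bv\ne\bv'$ and $t=\bv\cdot\bv'$ we have
\[
1-\bv_F\cdot\bv_F'=\lambda_F(1-t),\qquad\lambda_F=\frac{(\bv_F-\bv_F')\cdot(\bv_F-\bv_F')}{|\bv-\bv'|^2}.
\]
The vector $\bv_F=F\bv/(F\bv\cdot F\bv)^{1/2}$ is holomorphic in $F$ and uniformly Lipschitz in $\bv$, for complex $F$ near $I$. So $\lambda_F$ is holomorphic and bounded there, uniformly in $\bv,\bv'$. In particular $\frac12\le\lambda_F\le2$ for real $F$ near $I$. By (A2), the $j$th derivative of $\lambda\mapsto p(1-\lambda(1-t))/p(t)$ is at most $2^B(2B)^jj!^{\,s}$ in absolute value, wherever it is defined in $[\frac12,2]$. Hence $\Theta_F$ has size $1$, uniformly in $\bv,\bv'$. By the Cauchy--Schwarz inequality, $L\mapsto\cC_L$ has size $1$ with values in the operators $V\to V^*$.

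\emph{Step 2: the transport term.} We remove the factor $m_F$ at high spatial frequencies and keep it at low frequencies. Let $Q$ be the Fourier projection onto $\{|\xi|\le\kappa\}$, and let $W_F=Q+m_F^{-1}(I-Q)$. Then
\begin{equation}\label{EQ:CONJ}
W_FJ_FU_L\cT U_L^{-1}=\bv\cdot\nabla+\cB_L,\qquad\cB_L=(m_F-1)\,\bv\cdot\nabla Q+W_F\cC_L .
\end{equation}
We claim that, for every even Lipschitz function $e(\bv)$,
\begin{equation}\label{EQ:TWO}
|(e\,\bv\cdot\nabla Qu,w)|\le C\|e\|_\infty\|u\|_V\|w\|_V,\qquad
\|e\,(I-Q)w\|_V\le C\|e\|_{W^{1,\infty}}\|w\|_V .
\end{equation}
Since $e\bv$ is odd, $(e\,\bv\cdot\nabla Q\langle u\rangle,\langle w\rangle)=0$. The first expression is therefore at most
\[
\|e\|_\infty\big(\|\nabla Qu\|\,\|w^\perp\|+\|u^\perp\|\,\|\nabla Qw\|\big).
\]
The first bound follows from $\|\nabla Qu\|\le\kappa^{1/2}\|u\|_V$ and~\eqref{EQ:NORMS}. For the second, let $w_1=(I-Q)w$. Then $\kappa\|w_1\|^2+\cE(w_1)\le\|w\|_V^2$, and
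\[
\|ew_1\|_V^2\le\cE(ew_1)+2\kappa\|ew_1\|^2,\qquad
\cE(ew_1)\le2\|e\|_\infty^2\,\cE(w_1)+2\operatorname{Lip}(e)^2\,\tau\|w_1\|^2 .
\]
This proves~\eqref{EQ:TWO}.

The maps $F\mapsto m_F^{\pm1}$ are analytic with values in the even Lipschitz functions, and $(W_F\cC_Lu,w)=(\cC_Lu,W_Fw)$. By Step 1 and~\eqref{EQ:TWO}, $L\mapsto\cB_L$ has size $1$ with values in the operators $V\to V^*$. At the identity it equals $\cC$.

\emph{Step 3: inversion.} By~\eqref{EQ:CONJ}, $(\cT+\cB_L-\cC)\cR_L=W_FJ_F$. By Lemma~\ref{LEM:APRIORI}, $\cR(\cB_L-\cC)$ has size $1$ as an operator on $V$, and its norm is at most $\frac12$ when $L$ is within $c$ of the identity. Thus
\[
\cR_L=\big(I+\cR(\cB_L-\cC)\big)^{-1}\,\cR\;W_FJ_F .
\]
The first factor has size $1$ on $V$, and $W_FJ_F$ has size $1$ on $L^2$. Lemma~\ref{LEM:APRIORI} and~\eqref{EQ:NORMS} complete the proof.
\end{proof}

We now pass to pointwise bounds. Fix a weight $\psi$ with $[\psi]<\infty$. Let $K(\bx,\bv,\by)$ be the distribution kernel of $f\mapsto\cR(f\psi)$, and let $K^\phi(\bx,\by)=\int\phi(\bv)K(\bx,\bv,\by)\,d\bv$. We abbreviate
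\[
M_k(r)=\mu^{-1}[\psi]\;C^{k+1}k!^{\,s}\,r^{-k-\nu},
\]
where $C$ and $\nu$ may increase from one occurrence to the next.

\begin{lemma}\label{LEM:POINT}
The kernel $K$ is smooth where $\by\notin\bx+\bbR\bv$, and $K^\phi$ is smooth where $\bx\neq\by$. Let $0<r\le1$, $|\by|\le2$, $\bx\in\bbR^d$ and $|\alpha|=k$. Then
\begin{enumerate}
\item[(i)] $|\partial_\by^\alpha K(\bx,\bv,\by)|\le M_k(r)$ if $\dist(\by,\bx+\bbR\bv)\ge r(1+|\bx-\by|)$;
\item[(ii)] $|\partial_\by^\alpha K^\phi(\bx,\by)|\le[\phi]_{k+3d}\,M_k(r)$ if $|\bx-\by|\ge r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $P=(\bx,\bv,\by)$, $L\cdot P=(L\bx,\bv_F,L\by)$ and $K_L(P)=K(L\cdot P)$. The distribution $K_L$ is the kernel of
\begin{equation}\label{EQ:KL}
f\mapsto(\det F)^{-1}\,\cR_L\big(f\,\psi(\bv_F)\big).
\end{equation}
By Lemma~\ref{LEM:ORBIT}, this family of operators has size $[\psi]/\mu$.

Let $Z_j$ be the vector fields in $P$ generated by a basis $E_j$ of the Lie algebra of the affine group. Then $Z_{j_1}\cdots Z_{j_l}K_L$ is the derivative $\partial_{t_1}\cdots\partial_{t_l}$ at $t=0$ of $K_{L\exp(t_lE_{j_l})\cdots\exp(t_1E_{j_1})}$. For $|\gamma|=k$, let $K^{(\gamma)}$ be the value of $\partial_L^\gamma K_L$ at the identity. Multiplication in the group is analytic. By the composition rule, each $Z_{j_1}\cdots Z_{j_l}K^{(\gamma)}$ is therefore the kernel of a bounded operator between $L^2$ spaces, and for $l\le3d$ its norm is at most $M_k(1)$. Such a kernel lies locally in $H^{-d}$ with a comparable bound, because $\zeta(\by)(1-\Delta_\by)^{-d/2}$ is a Hilbert--Schmidt operator for $\zeta\in C_c^\infty(\bbR^d)$.

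Next we express the coordinate derivatives through the $Z_j$. Let $\bw$ be the component of $\by-\bx$ orthogonal to $\bv$, and let $\bn=\bw/|\bw|^2$. Then $\bn\cdot\bv=0$ and $\bn\cdot(\bx-\by)=-1$. Consider the affine vector fields in the variable $\bz$ given by
\begin{equation}\label{EQ:FIELDS}
\big(1+\bn\cdot(\bz-\by)\big)\bh,\qquad-\big(\bn\cdot(\bz-\by)\big)\bh,\qquad
\Big(\big(\bv+(\bv\cdot(\bx-\by))\bn\big)\cdot(\bz-\by)\Big)\bh,
\end{equation}
with $\bh\perp\bv$ in the third. At $P$ they induce $\bh\cdot\nabla_\by$, $\bh\cdot\nabla_\bx$ and $\bh\cdot\nabla_\bv$, respectively.

Let $P_0$ satisfy the hypothesis of (i). On a coordinate ball of radius $cr$ about $P_0$ we have $|\bw|\ge\frac r2(1+|\bx-\by|)$, and every derivative of $\bw$ is $\cO(1+|\bx-\by|)$. So the derivatives of $\bn$ of order $l$ are $\cO\big(r^{-1-l}(1+|\bx-\by|)^{-1}\big)$. By~\eqref{EQ:FIELDS}, each coordinate derivative on this ball equals $\sum_jc_jZ_j$, where the derivatives of $c_j$ of order $l$ are at most $C_lr^{-1-l}$, uniformly in $P_0$. With a cutoff $\zeta$ adapted to the ball, we obtain
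\[
\|\zeta K^{(\gamma)}\|_{H^{2d}}\le C\sum_{|\beta|\le3d}\|\partial^\beta(\zeta K^{(\gamma)})\|_{H^{-d}}\le r^{-\nu}M_k(1).
\]
Since $2d>(3d-1)/2$, Sobolev's inequality gives $|K^{(\gamma)}(P_0)|\le r^{-\nu}M_k(1)$. The same argument with arbitrarily many $Z_j$ shows that $K$ is smooth near any point where $\bw\neq0$.

Finally, freeze $\bn$ and $\by$ at $P_0$ and let $L_\bh\bz=\bz+(1+\bn\cdot(\bz-\by))\bh$. Then $L_\bh\cdot P_0=(\bx,\bv,\by+\bh)$. The coordinates of $L_\bh$ are affine functions of $\bh$ with slopes $\cO(1/r)$. Hence $|\partial_\by^\alpha K(P_0)|\le(C/r)^k\max_{|\gamma|=k}|K^{(\gamma)}(P_0)|$, which proves (i).

(ii) The operator with kernel $K^\phi(L\bx,L\by)$ is obtained by integrating~\eqref{EQ:KL} against $\phi(\bv_F)J_F(\bv)\,d\bv$. We repeat the argument with $P=(\bx,\by)$, $\bn=(\by-\bx)/|\by-\bx|^2$ and the first two fields in~\eqref{EQ:FIELDS}. At most $k+3d$ derivatives fall on $\phi$.
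\end{proof}

Part (i) gives no information about particles that travel straight toward the source, and such directions occur on $\Gamma_-$. We reach them by a maximum principle. Let $\sigma_t=\sigma_a+\sigma_s$ and $k_0=\sup\sigma_s/\sigma_t$. Then $k_0<1$ because $\mu>0$; no constant below depends on $k_0$. The function $u=\cR q$ satisfies
\begin{equation}\label{EQ:MILD}
u(\bx,\bv)=\int_0^\infty\exp\Big(-\int_0^l\sigma_t(\bx-l'\bv)\,dl'\Big)(\sigma_s\cP u+q)(\bx-l\bv,\bv)\,dl .
\end{equation}
The right side is a contraction in $u$, both on $L^2(\sigma_t\,d\bx\,d\bv)$ and on bounded continuous functions. So $u$ is bounded and continuous if $q$ is continuous with compact support.

\begin{lemma}\label{LEM:RAY}
Let $|\by_0|\le1$, $0<r\le1$, and let $\eta\in C_c^\infty(\bbB(\by_0,r/4))$ with $\|\eta\|_{L^1}\le1$. Let $u=\cR(\psi\,\partial^\alpha\eta)$ with $|\alpha|=k$. If $|\bx|\le1$ and the half-line $\{\bx-l\bv:l\ge0\}$ misses $\bbB(\by_0,r)$, then $|u(\bx,\bv)|\le M_k(r)$.
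\end{lemma}
\begin{proof}
For $\bx\in\bbR^d$ with $|\bx-\by_0|\ge r$ put $\be=(\bx-\by_0)/|\bx-\by_0|$. If $|\bv\cdot\be|\le\frac12$, the line $\bx+\bbR\bv$ is at distance at least $\frac12|\bx-\by_0|$ from the support of $\eta$. Integration by parts and Lemma~\ref{LEM:POINT}(i), with $cr$ in place of $r$, give
\begin{equation}\label{EQ:BAND}
|u(\bx,\bv)|\le M_k(r)\qquad\text{if }|\bx-\by_0|\ge r,\ |\bv\cdot\be|\le\tfrac12 .
\end{equation}
Let $\Sigma=\{(\bx,\bv):|\bx-\by_0|\ge r,\ \bv\cdot\be<-\frac12\}$ and $S=\sup_\Sigma|u|<\infty$. We show that $S\le M_k(r)$.

Put $k'=k+3d$. Choose an Ehrenpreis cutoff~\cite[\S\S1.3--1.4]{Hormander}, that is, a smooth $\chi:\bbR\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[\frac12,\infty)$, and $|\chi^{(j)}|\le(Ck')^j$ for $j\le k'$. Fix $(\bx,\bv)\in\Sigma$ and define the weight
\[
\phi(\bv')=p(\bv\cdot\bv')\,\chi(\bv'\cdot\be),\qquad|\bv'|\le1 .
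\]
On its support $\bv\cdot\bv'\le\sqrt3/2$, and there $p$ is comparable to $p(0)$ by (A2). So $\vartheta=\int\phi\,d\bv'$ satisfies $c\,p(0)\le\vartheta\le1$. By (A2) and the inequality $(k')^j\le e^{k'}j!$, we also have $[\phi]_{k'}\le C^{k+1}p(0)$. Lemma~\ref{LEM:POINT}(ii) now gives
\[
\Big|\int\phi(\bv')\,u(\bx,\bv')\,d\bv'\Big|\le\vartheta\,M_k(r).
\]
The remaining measure $p(\bv\cdot\bv')(1-\chi(\bv'\cdot\be))\,d\bv'$ has mass $1-\vartheta$. On its support, either~\eqref{EQ:BAND} applies or $(\bx,\bv')\in\Sigma$. Therefore
\[
|\cP u|\le\max\{S,M_k(r)\}\qquad\text{on }\Sigma .
\]
If $(\bx,\bv)\in\Sigma$, then $(\bx-l\bv,\bv)\in\Sigma$ for all $l\ge0$, and the source vanishes at these points. So~\eqref{EQ:MILD} gives $S\le k_0\max\{S,M_k(r)\}$. As $k_0<1$, this forces $S\le M_k(r)$.

It remains to consider $\bv\cdot\be>\frac12$, with $(\bx,\bv)$ as in the statement. The point of the line $\bx+\bbR\bv$ nearest to $\by_0$ then lies on the given half-line. So the whole line misses $\bbB(\by_0,r)$, and Lemma~\ref{LEM:POINT}(i) applies with $cr$ in place of $r$, because $|\bx|\le1$.
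\end{proof}

\subsubsection{The case of a convex domain}

We first show that the Green's function has the Gevrey regularity of the medium.

\begin{theorem}\label{THM:GEVREY}
Let the medium belong to $\sM(s,B)$, with $\mu>0$, and let $[\phi],[\psi]<\infty$. Then $G_{\phi\psi}$ is smooth off the diagonal of $\Omega\times\Omega$, and for every $\alpha$,
\begin{equation}\label{EQ:GEVREY}
|\partial_\by^\alpha G_{\phi\psi}(\bx,\by)|\le\frac{[\phi][\psi]}{\mu}\;\frac{C^{1+|\alpha|}\,|\alpha|!^{\,s}}{r^{|\alpha|+\nu}},\qquad r=\min\{|\bx-\by|,\ \dist(\by,\partial\Omega)\}.
\end{equation}
The same bound holds for $\partial_\bx^\alpha G_{\phi\psi}$, with $\dist(\bx,\partial\Omega)$ in the definition of $r$. The constants do not depend on $\mu$, $\sigma$ or $p$.
\end{theorem}
\begin{proof}
Write $G_{\phi\psi}=K^\phi-H$. Lemma~\ref{LEM:POINT}(ii) bounds the derivatives of $K^\phi$. To treat $H$, take $\by_0\in\Omega$ and $r_0=\dist(\by_0,\partial\Omega)$. Let $\eta$ and $u$ be as in Lemma~\ref{LEM:RAY} with $r=r_0$, and put $w=u-\cR_\Omega(\psi\,\partial^\alpha\eta)$ in $\Omega\times\bbS^{d-1}$. This function is bounded. Let $\bx-l_-\bv$ be the point where the backward ray from $(\bx,\bv)$ leaves $\Omega$, and let $E(l)$ be the exponential factor in~\eqref{EQ:MILD}. Then
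\[
w(\bx,\bv)=E(l_-)\,u(\bx-l_-\bv,\bv)+\int_0^{l_-}E(l)\,(\sigma_s\cP w)(\bx-l\bv,\bv)\,dl .
\]
By convexity the ray does not return to $\Omega$, so Lemma~\ref{LEM:RAY} applies to the first term. We obtain
\[
|w(\bx,\bv)|\le E(l_-)M_k(r_0)+(1-E(l_-))\,k_0\|w\|_\infty\le\max\{M_k(r_0),k_0\|w\|_\infty\},
\]
and hence $\|w\|_\infty\le M_k(r_0)$.

Now $\int\phi\,w\,d\bv=\int H(\bx,\by)\,\partial^\alpha\eta(\by)\,d\by$, and $\eta$ is arbitrary. So $\partial_\by^\alpha H$ is the kernel of an operator from $L^1(\bbB(\by_0,r_0/4))$ to $L^\infty(\Omega)$ of norm at most $[\phi]M_k(r_0)$. It is therefore a bounded function with the same bound. This proves~\eqref{EQ:GEVREY} almost everywhere.

The adjoint of $\cR_\Omega$ is its conjugate under $\bv\mapsto-\bv$. Hence $G_{\phi\psi}(\bx,\by)=G_{\check\psi\check\phi}(\by,\bx)$ with $\check\phi(\bv)=\phi(-\bv)$, which gives the bound in $\bx$. Finally, $(\Delta_\bx^j+\Delta_\by^j)G_{\phi\psi}$ is locally bounded off the diagonal for every $j$, so $G_{\phi\psi}$ is smooth there by elliptic regularity.
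\end{proof}

By Lemma~\ref{LEM:NORM}, the factor $1/\mu$ in~\eqref{EQ:GEVREY} is comparable to $\Lambda$ when $\mu(1+\tau)\ge1$, as in the standard diffusive scaling. Our main result needs no such condition and includes $\mu=0$.

\begin{theorem}\label{THM:UPPER}
Let $X\subset\Omega$ be a cube of side $r$, and let $Y\subset\Omega$ be a measurable set with $\dist(X,Y\cup\partial\Omega)\ge r$. Let $\phi,\psi$ be $L^2$-normalized spherical harmonics of degree at most $n$. For every medium in $\sM(s,B)$ and every $0<\eps\le\frac12$,
\[
N^\eps\le C\big(n+|\log(\eps r)|^s\big)^d,
\]
where $C$ depends only on $d,s,B,\Omega$. More precisely, let $\Pi_m$ be the orthogonal projection of $L^2(X)$ onto the polynomials of degree less than $m$ in each variable. Then $\|(I-\Pi_m)G_{\phi\psi}\|_{L^2(X\times Y)}\le\eps\Lambda$ for all $m\ge C(n+|\log(\eps r)|^s)$.
\end{theorem}
\begin{proof}
For $\lambda>0$ replace $\sigma_a$ by $\sigma_a+\lambda$, and mark the resulting operators with a superscript $\lambda$. The new medium belongs to $\sM(s,B)$ with $\mu+\lambda$ in place of $\mu$, because $(\mu a+\lambda)/(\mu+\lambda)$ is a convex combination of $a$ and $1$. Since $(\cT u,u)\ge0$, we have $\|(\cT+\lambda)u\|\ge\|\cT u\|$. So $\|\cR_\Omega^\lambda\|\le\Lambda$, and the resolvent identity gives
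\[
\|\cG_{\phi\psi}-\cG^\lambda_{\phi\psi}\|\le\lambda\Lambda^2 .
\]

Jackson's theorem~\cite[Ch.~4]{Cheney} states that a function $f$ on an interval of length $r$ is within $(Cr/m)^k\|f^{(k)}\|_\infty$ of a polynomial of degree less than $m$, whenever $0\le k\le m/2$. The error of $\Pi_m$ is at most the sum of the errors of the $d$ one-dimensional projections. We apply Theorem~\ref{THM:GEVREY} in the variable $\bx$, with $k=\lfloor cm^{1/s}\rfloor$. With $A=[\phi][\psi]r^{-\nu}$, this gives
\[
\|(I-\Pi_m)\cG^\lambda_{\phi\psi}\|_{L^2(Y)\to L^2(X)}\le C\lambda^{-1}A\,(Ck^s/m)^k\le C\lambda^{-1}A\,e^{-cm^{1/s}} .
\]
We add the last two estimates and minimize over $\lambda>0$. The result is
\[
\delta_m:=\|(I-\Pi_m)\cG_{\phi\psi}\|_{L^2(Y)\to L^2(X)}\le C\Lambda A^{1/2}e^{-cm^{1/s}} .
\]
The projection $\Pi_{j+1}-\Pi_j$ has rank at most $Cj^{d-1}$. Summing Hilbert--Schmidt norms, we get
\[
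\|(I-\Pi_m)G_{\phi\psi}\|^2_{L^2(X\times Y)}\le C\sum_{j\ge m}j^{d-1}\delta_j^2\le C\Lambda^2A\,e^{-cm^{1/s}} .
\]
By~\eqref{EQ:HARM}, $\log A\le C(1+n)^{1/s}+\nu|\log r|$. The right side is therefore at most $\eps^2\Lambda^2$ for the stated $m$. The rank of $\Pi_m$ is $m^d$.
\end{proof}

\begin{remark}
If $\overline X\subset\Omega$ and $\dist(X,Y)>0$, then $X$ is covered by finitely many cubes as in the theorem. Theorems~\ref{THM:LOWER} and~\ref{THM:UPPER} together thus give~\eqref{EQ:MAIN}. The growth $n^d$ agrees, up to $n^\delta$, with the lower bounds of~\cite{ReZhZh} for media without scattering.
\end{remark}

\begin{remark}
The projection $\Pi_m$ does not depend on the medium. The estimate therefore passes to every weak limit of the operators $\cG_{\phi\psi}/\Lambda$, in particular to diffusion and Fokker--Planck limits. Likewise, if a truncation of the phase function reproduces $\cG_{\phi\psi}$ within $\eps\Lambda$ in operator norm, its blocks have the same low-rank approximations within $2\eps\Lambda$, however many modes it retains.
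\end{remark}

We finish by compressing the whole operator. For $h=2^{-J}$, call the nonempty intersections of $\Omega$ with the dyadic cubes of side $h$ \emph{cells}. Their number $N$ is comparable to $h^{-d}$. Let $\mathsf G$ be the $N\times N$ matrix of $\cG$ between the normalized indicator functions of the cells.

\begin{corollary}\label{COR:MATRIX}
Let $0<\eps\le\frac12$ and $\ell=\log^{sd}(N/\eps)$. For every medium in $\sM(s,B)$ there is a matrix within $\eps\Lambda$ of $\mathsf G$ in the spectral norm whose storage and application cost
\[
\cO\big(N\ell\log N+N^{2-2/d}\ell^2\big),
\]
uniformly in the medium. If only the rows for cells meeting a fixed compact subset of $\Omega$ are needed, the second term can be omitted.
\end{corollary}
\begin{proof}
Partition $\Omega$ into the maximal dyadic cubes $X\subset\Omega$ of side $r\ge h$ with $\dist(X,\partial\Omega)\ge2r$, and the remaining cells. Members of side $r$ lie within $Cr$ of $\partial\Omega$, so there are $\cO(r^{1-d})$ of them and $\cO(h^{1-d})$ members in all. Call two members \emph{near} if their distance is less than the larger of their sides, and \emph{far} otherwise. Near members have comparable sides, so each member is near $\cO(1)$ others. We use Theorem~\ref{THM:UPPER} with tolerance $\eps/(2N^2)$, for which the rank is $\cO(\ell)$.

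On a far pair of cubes we project onto polynomials in both variables, which leaves $\cO(\ell^2)$ coefficients. A far pair containing a remaining cell needs only $\cO(\ell)$. Computing the polynomial moments of a vector on all cubes, and evaluating the resulting polynomials, costs $\cO(N\ell)$. The far pairs thus cost $\cO(N\ell+h^{2-2d}\ell^2)$.

A near pair containing a remaining cell has $\cO(1)$ entries. We subdivide a near pair of cubes into pairs of equal dyadic cubes, stopping when their distance is at least their side or the side is $h$. We apply Theorem~\ref{THM:UPPER} in the first case and keep the entry in the second. Each cell occurs in $\cO(1)$ blocks per level, so the near pairs cost $\cO(N\ell\log N)$. There are at most $N^2$ blocks, and the total error is at most $\eps\Lambda$.

A fixed compact set meets $\cO(1)$ members of the partition. The entire far field of each is one block of rank $\cO(\ell)$, which proves the last statement.
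\end{proof}

\section{Concluding remarks}
\label{SEC:CON}

We have determined the worst-case separation rank of the interior blocks of the Green's function of the RTE. It is of order $|\log\eps|^{sd}$ for media of Gevrey order $s$; see Theorem~\ref{THM:LOWER} for the lower bound and Theorem~\ref{THM:UPPER} for the upper bound. The same constant serves the ballistic, diffusive and forward-peaked regimes and all intermediate ones. The growth of rank found in~\cite{ReZhZh} concerns high angular moments. Forward-peaked scattering brings these moments into the integral formulation, but it does not raise the rank of the map between low moments. By Corollary~\ref{COR:MATRIX}, the map from sources to the scalar flux has a representation of nearly linear size in two dimensions, and in every dimension for interior observations.

Three questions remain open. First, Corollary~\ref{COR:MATRIX} proves that the compressed operator exists, but it does not provide a way to compute it at a comparable cost. Second, for coefficients that are analytic only near $\overline\Omega$ we obtain the exponent $d+\delta$ for every $\delta>0$ (Remark~\ref{REM:CLASS}), and we do not know whether $\delta$ can be removed. Third, Theorem~\ref{THM:BOUNDARY}(b) uses the straight lines contained in a curved boundary. Blocks with both sets at the boundary may behave better in polytopes and in uniformly convex domains.

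\end{document}
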